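\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mK}{\mathsf K}
\newcommand{\mU}{\mathsf U}
\newcommand{\mS}{\mathsf S}
\newcommand{\mM}{\mathsf M}
\newcommand{\eps}{\varepsilon}

\title{A common recurrence and a short enumeration\\
for inversion-sequence Class 207}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma, Mansour and Zhang showed that the three pattern sets of Class~207 are
avoided by equally many inversion sequences, and expressed the generating
function through a Lambert series. We give an elementary proof of their
theorem. A block decomposition turns each class into walks on the
nonnegative integers. All three walk models lead to one triangular linear
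system, in two cases by cutting at the minimum entry and in the third by
inclusion--exclusion. This proves the equality, and Chebyshev polynomials
solve the system. No $q$-products, hypergeometric summations or analytic
limits are needed. An independent final section rederives the formula for
Class~152.
\end{abstract}

\section{Introduction}
A word $e_0\cdots e_{n-1}$ of integers is an inversion sequence if
$0\le e_i\le i$ for every $i$. A word contains a pattern if one of its
subsequences is order-isomorphic to the pattern, ties included. For a set
$X$ of patterns, $G_X(z)$ denotes the generating function, by number of
entries, of the inversion sequences containing no member of $X$. The empty
sequence is counted.

Patterns of length three in inversion sequences were first examined in
\cite{CMSW,MS}. Classifications followed for triples of
relations~\cite{MSII}, for pairs of patterns~\cite{YL} and for triples of
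patterns~\cite{CJM}. For quadruples, Callan and Mansour~\cite{CM} left three
cases open. Asinowski and Polley~\cite{AP} settled Class~166 by means of
rectangulations, and Ma, Mansour and Zhang~\cite{MMZ} settled Classes~152
and~207. The members of Class~207 are
\[
\begin{aligned}
207(1)&=A=\{100,101,110,201\},\\
207(2)&=C=\{100,101,110,210\},\\
207(3)&=B=\{101,110,120,210\}.
\end{aligned}
\]
The equality $G_A=G_C$ was already known~\cite[Section~4.10]{CM}. To prove
$G_B=G_C$, the authors of \cite{MMZ} solve catalytic equations for the two
classes separately. They obtain a Lambert series for $C$ and sums of infinite
$q$-products for $B$, and match the two by passing to a limit at a triple
pole in the nonterminating $q$-Saalsch\"utz summation.

Our proof works with $1/(1-zG_X)$ in place of $G_X$. For all three classes we
show that
\[
\frac1{1-zG_X(z)}=\sum_{m\ge0}\mu_{m+1}z^m ,
\]
where the series $\mu_m=\mu_m(z)$ are defined by one triangular system that
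does not depend on $X$. The equality is therefore established before anything
is solved, and only one short calculation remains.

Several ingredients come from earlier work. The coefficients
$1,1,2,5,15,51,189,746,\ldots$ of the series above agree with the initial
counts for Class~166, OEIS A279555~\cite{OEIS}. This suggested regarding the
horizontal segments in the rectangulations of \cite{AP} as a heap of pieces,
and our inclusion--exclusion is modelled on the inversion lemma of
Cartier--Foata and Viennot~\cite{CF,Viennot}. The proof uses no result from
these sources. The change of variables in Section~\ref{sec:main}, and the
idea that the factor $k^2$ comes from a derivative at $1$, are taken from the
treatment of $C$ in \cite{MMZ}; here they are applied to polynomials only.
Linear functionals also lead to Lambert series in recent work on permutation
classes~\cite{WZ}. The one result that we quote is the classical
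correspondence of Simion and Schmidt~\cite{SS}.

Section~\ref{sec:blocks} introduces the walks. Sections~\ref{sec:AC}
and~\ref{sec:B} derive the common system, and Section~\ref{sec:main} solves
it and proves the main theorem. Section~\ref{sec:152}, which is independent of
the others, treats Class~152.

\section{Blocks and walks for Class 207}\label{sec:blocks}
A \emph{cut} of a word is a factorization $w'w''$ into nonempty words with
$\max w'\le\min w''$. A \emph{block} is a nonempty word with no cut. It is
\emph{long} if it has at least two entries; the last entry of a long block is
smaller than its maximum. Every word factors uniquely into blocks
$b_1,b_2,\ldots$ with $\max b_i\le\min b_{i+1}$.

\begin{lemma}\label{lem:blocks}
Let $X\in\{A,B,C\}$.
\begin{enumerate}
\item[(i)] A word avoids $X$ if and only if its blocks avoid $X$ and
$\max b_i<\min b_{i+1}$ whenever $b_i$ is long.
\item[(ii)] A block avoids $A$ (respectively $C$) if and only if its entries
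are distinct and it avoids $201$ (respectively $210$).
\item[(iii)] The blocks avoiding $B$ are the words $j\,x_1\cdots x_k$ with
$k\ge0$ and $x_1\le\cdots\le x_k<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An occurrence that meets two blocks induces a cut of the pattern. The only
cut of a forbidden pattern is $10\,|\,1$. Such an occurrence has its first two
entries in a long block $b_i$, and it forces $\max b_i=\min b_{i+1}$.
Conversely, if this equality holds and $b_i$ is long, then the maximum of
$b_i$, its last entry and the minimum of $b_{i+1}$ form a $101$.

(ii) Suppose that a value occurs twice. No larger entry precedes its first
occurrence, by $100$, and no smaller entry follows that occurrence, by $101$
and $110$. There is thus a cut just after it. Conversely, a word with distinct
entries avoids these three patterns.

(iii) Let $j$ be the first entry. If some later entry is at least $j$, take
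the first such entry. By $110$ and $120$, nothing after it is below $j$, so
there is a cut just before it. Hence all later entries are below $j$, and
they weakly increase by $210$. Conversely, the listed words have no cut. They
avoid $B$ because $j$ occurs once and is the only entry with a smaller entry
to its right.
\end{proof}

Call a word $b=b(0)\cdots b(k-1)$ \emph{$h$-bounded} if $0\le b(i)\le h+i$ for
all $i$. Its \emph{exit height} is then $h'=h+k-1-\max b$, where
$\max\varnothing=-1$. The definitions give the following concatenation rule.
\begin{quote}
If all entries of $c$ exceed $\max b$, then $bc$ is $h$-bounded exactly when
the shifted word $c-(\max b+1)$ is $h'$-bounded. In that case these two words
have the same exit height.
\end{quote}
For $h,h'\ge0$, let $\mK_X(h,h')$ be the sum of $z^{|b|}$ over the $h$-bounded
$X$-avoiding blocks $b$ with exit height $h'$. Let $\mU$ be the shift matrix,
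whose nonzero entries are $\mU(h,h+1)=1$. Consider walks on $\{0,1,2,\ldots\}$
whose step weights are the entries of $\mK_X+z\mU$. Let $V_X$ be the total
weight of the walks starting at $0$, and $W_X$ that of the walks starting and
ending at $0$. Each power of $z$ receives finitely many contributions.

\begin{lemma}\label{lem:walks}
For $X=A,B,C$,
\begin{equation}\label{eq:W}
W_X=1+zV_X=\frac1{1-zG_X}.
\end{equation}
\end{lemma}

\begin{proof}
Build an $X$-avoiding inversion sequence block by block. Let $f$ be the least
value that Lemma~\ref{lem:blocks}(i) permits in the next block, and define the
height $h$ to be the current length minus $f$. Initially $f=h=0$. After
subtracting $f$, the next block is an arbitrary $h$-bounded $X$-avoiding
block. A long block leads to its exit height, which is positive because its
maximum is not its last entry. The one-entry blocks, whose values may be used
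again, give one step of weight $z$ to each of $1,\ldots,h+1$.

In $\mK_X+z\mU$ the long blocks give the same steps. The one-entry blocks
together with $z\mU$ give one step of weight $z$ to each of $0,\ldots,h+1$.
Thus $G_X$ counts the walks from $0$ that never return to $0$, and the step to
$0$ has weight $z$ from every height. Removing the last step of a closed walk
gives $W_X=1+zV_X$. Splitting it at its returns to $0$ gives
$W_X=1/(1-zG_X)$.
\end{proof}

\section{A triangular system for 207(1) and 207(2)}\label{sec:AC}
Define polynomials in $y$ by
\begin{equation}\label{eq:p}
p_0=1,\qquad p_{h+1}=y\,p_h-zy^2\sum_{i=0}^{h-1}p_i\quad(h\ge0).
\end{equation}
Since $\deg p_h\le h$ and $p_h\equiv y^h\pmod z$, they form a basis of
$\QQ[[z]][y]$ over $\QQ[[z]]$. Let $\ell$ be the linear functional with
\begin{equation}\label{eq:ell}
\ell(p_h)=1\quad\text{for all }h\ge0,
\end{equation}
and put $\mu_m=\ell(y^m)$. Thus \eqref{eq:ell} is a triangular system for the
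$\mu_m$. For example,
\[
\mu_0=\mu_1=1,\qquad \mu_2=\frac1{1-z},\qquad \mu_3=\frac1{(1-z)(1-2z)}.
\]

\begin{proposition}\label{prop:AC}
We have $W_A=W_C=\sum_{m\ge0}\mu_{m+1}z^m$.
\end{proposition}

\begin{proof}
Put $\mS=(I-\mK_X)^{-1}$. By Lemma~\ref{lem:blocks}(ii) and the concatenation
rule, $\mS(h,h')$ counts by length the $h$-bounded words of exit height $h'$
that have distinct entries and avoid $201$ (for $X=A$) or $210$ (for $X=C$).

Among the rearrangements of a word with distinct entries that have the same
left-to-right maxima in the same positions, exactly one avoids $210$ and
exactly one avoids $201$~\cite{SS}. They are obtained by filling the other
positions, from left to right, with the smallest unused entry and with the
largest unused entry below the current maximum, respectively. (This is also
the mechanism of the bijection in \cite[Section~4.10]{CM}.) Boundedness and
exit height depend only on the length and the left-to-right maxima. Hence
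$\mS$ is the same for both classes, and we may take $X=A$.

Extend $\mS$ and $\mU$ to the index $-1$ by the same descriptions; only the
empty word is $(-1)$-bounded. The rows of $\mS$ have finite support, since
distinct entries force $h'\le h$. Let $\eps_h$ denote the $h$th unit row
vector.

A nonempty word with distinct entries and minimum $j$ avoids $201$ exactly
when it has the form $\alpha j\beta$, where $\alpha$ and $\beta$ avoid $201$
and every entry of $\alpha$ is below every entry of $\beta$. The prefix
$\alpha j$ is $h$-bounded exactly when $0\le j\le h$ and $\alpha-(j+1)$ is
$i$-bounded, where $i=h-j-1$. The exit height of $\alpha j$ is then one more
than that of $\alpha-(j+1)$. Appending $\beta$ by the concatenation rule, we
obtain
\[
\eps_h\mS=\eps_h+z\sum_{i=-1}^{h-1}\eps_i\,\mS\mU\mS\qquad(h\ge-1).
\]
Multiply on the right by $\mU$ and put $\mM=\mS\mU$. The result is
\[
\eps_{h+1}=\eps_h\mM-z\sum_{i=-1}^{h-1}\eps_i\mM^2 .
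\]
This is the recurrence \eqref{eq:p}, so by induction
$\eps_{-1}\,p_h(\mM)=\eps_{h-1}$ for all $h\ge0$.

Write $\sigma$ for the sum of the entries of a row vector. The linear
functional $g\mapsto\sigma(\eps_{-1}\,g(\mM))$ sends every $p_h$ to $1$, so it
is $\ell$. As $\eps_{-1}\mM=\eps_0$ and $\mU$ preserves $\sigma$, it follows
that $\mu_{m+2}=\sigma(\eps_0\mM^m\mS)$. Classifying walks by their number $m$
of $\mU$-steps now gives
\[
V_X=\sum_{m\ge0}z^m\sigma(\eps_0\mM^m\mS)=\sum_{m\ge0}\mu_{m+2}z^m .
\]
The claim follows from $W_X=1+zV_X$ and $\mu_1=1$.
\end{proof}

\section{The same system for 207(3)}\label{sec:B}
Let $(w_1,\ldots,w_m)$ be a list of possibly empty words in the letters $u,d$.
Sort each word so that its $d$'s precede its $u$'s, and concatenate the
results. We call the list a \emph{Dyck list} if this gives a Dyck word, with
$u$ as the up-step. Its weight is $z$ raised to the total number of $u$'s. Let
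$\nu_m$ be the total weight of the Dyck lists of $m$ words, with $\nu_0=1$.

\begin{proposition}\label{prop:B}
We have $\nu_m=\mu_m$ for all $m$, and $W_B=\sum_{m\ge0}\mu_{m+1}z^m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:blocks}(iii), a $\mK_B$-step from height $h$ is a block
$j\,x_1\cdots x_k$ with $j\le h$. It has weight $z^{k+1}$ and leads to height
$h-j+k$. Encode this block, together with the maximal run of $\mU$-steps that
follows it, by
\[
u^{n_0}d\,u^{n_1}d\cdots u^{n_{j-1}}d\,u^{n_j},
\]
where $n_i$ for $i<j$ is the multiplicity of $i$ in $x_1\cdots x_k$, and
$n_j\ge0$ is the length of the run. Every word with at most $h$ letters $d$
arises exactly once. The corresponding steps have weight $z\cdot z^{\#u}$ and
change the height by $\#u-\#d$. Encode the initial run of $\mU$-steps by a
power of $u$. The closed walks with $m$ blocks then correspond to the Dyck
lists of $m+1$ words, so
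\[
W_B=\sum_{m\ge0}\nu_{m+1}z^m .
\]

A \emph{peak} of a Dyck list is an interval $[i,i']$ of indices, $i<i'$, such
that $w_i$ begins with $u$, $w_{i'}$ begins with $d$, and all words between
them are empty. Distinct peaks are disjoint, since no word begins with both
letters. If the list has a nonempty word, then its first nonempty word
contains only $u$'s and its last nonempty word only $d$'s, so it has a peak.
Now sum the weights of all Dyck lists of $h$ words with a marked set of peaks,
with a factor $-1$ for each mark. Only the list of empty words survives the
cancellation, and the sum is $1$.

We evaluate the same sum by first fixing the marked intervals. Suppose that
there are $k$ of them and that they leave $s$ indices uncovered. In each
marked interval $[i,i']$, delete the first letters of $w_i$ and $w_{i'}$ and
remove the empty words between them. This deletes one factor $ud$ from the
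sorted concatenation. Deleting or inserting a factor $ud$ does not affect the
Dyck property, so the operation is a bijection onto all Dyck lists of $s+2k$
words. Consequently
\begin{equation}\label{eq:IE}
\sum(-z)^k\,\nu_{s+2k}=1,
\end{equation}
where the sum is over the partitions of $\{1,\ldots,h\}$ into intervals, with
$s$ intervals of size one and $k$ of size at least two.

Removing the last interval shows that the corresponding sums
$\sum(-z)^ky^{s+2k}$ satisfy \eqref{eq:p}, so they equal $p_h$. Thus
\eqref{eq:IE} says that the linear functional $y^m\mapsto\nu_m$ sends every
$p_h$ to $1$. It is therefore $\ell$.
\end{proof}

\section{The Class 207 theorem and the Lambert series}\label{sec:main}
Substitute $z=q/(1+q)^2$, so that $\QQ[[z]]=\QQ[[q]]$. Let
$r(q)=-q+O(q^2)$ be the unique solution in $q\QQ[[q]]$ of
\begin{equation}\label{eq:r}
q+(1-2q-2q^2+q^3)\,r+q^2r^2=0,
\end{equation}
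and put
\[
T(q,r)=\sum_{k\ge1}\frac{k^2(qr)^k}{1-q^k},\qquad
H=1+\frac{(1-q)^3(1+q)}{q^2}\,T(q,r(q)).
\]

\begin{theorem}[Ma, Mansour and Zhang~\cite{MMZ}]\label{thm:main}
At every length $n\ge0$, equally many inversion sequences avoid $A$, $B$ and
$C$. Moreover $H=-q+O(q^2)$, and for $X=A,B,C$,
\[
G_X\!\left(\frac q{(1+q)^2}\right)=\frac{(1+q)^2}{q}+\frac1H .
\]
In particular, the right side lies in $\QQ[[q]]$.
\end{theorem}

The equality of the counts already follows from Lemma~\ref{lem:walks} and
Propositions~\ref{prop:AC} and~\ref{prop:B}. For the formula we solve the
system \eqref{eq:ell}.

\begin{lemma}\label{lem:sum}
Let $r$ be an indeterminate and $t=-\dfrac{(1-q)^2r}{(1+q)(1-r)(1-qr)}$. Then,
in $\QQ[[q,r]]$,
\begin{equation}\label{eq:sum}
\sum_{m\ge0}\mu_mt^m=\frac{(1-q)(1-r)(1-qr)}{qr}\,T(q,r).
\end{equation}
\end{lemma}

\begin{proof}
Extend $\ell$ linearly to $\QQ((q))[y]$. Embed this ring in the Laurent
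polynomials in a new variable $w$ by setting $v=1/(qw)$ and
\begin{equation}\label{eq:y}
y=\frac{1+q}{(1-q)^2}\bigl(1+q-q(w+v)\bigr)
 =-\frac{(1+q)(1-w)(1-qw)}{(1-q)^2\,w}.
\end{equation}
Put $c=q/(1-q)^2$ and
\[
\xi=1-c\,(w-2+w^{-1}),\qquad \eta=1-c\,(v-2+v^{-1}).
\]
The two expressions in \eqref{eq:y} give, respectively, $\xi+\eta=1+y$ and
$(1-\xi)(1-\eta)=zy^2$. Hence $\xi\eta=y+zy^2$, and \eqref{eq:p} yields
\[
\frac1{1-x}\sum_{h\ge0}p_hx^h
=\frac1{(1-x)(1-xy)+zx^2y^2}
=\frac1{(1-\xi x)(1-\eta x)}.
\]
Applying $\ell$ to the coefficient of $x^{n-1}$, we find
$\ell\bigl((\xi^n-\eta^n)/(\xi-\eta)\bigr)=n$. By linearity,
\begin{equation}\label{eq:der}
\ell\!\left(\frac{g(\xi)-g(\eta)}{\xi-\eta}\right)=g'(1)
\end{equation}
for every polynomial $g$ over $\QQ((q))$.

For $k\ge1$, let $g$ be the rescaled Chebyshev polynomial with
$g(\xi)=w^k+w^{-k}$. Then $g(\eta)=v^k+v^{-k}$, and $qwv=1$ gives
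\[
g(\xi)-g(\eta)=(1-q^k)(w^k-v^k),\qquad \xi-\eta=-c\,(1-q)(w-v).
\]
Also $g'(1)=-k^2/c$, because $(w^k-2+w^{-k})/(w-2+w^{-1})$ takes the value
$k^2$ at $w=1$. Thus \eqref{eq:der} becomes
\begin{equation}\label{eq:cheb}
\ell\!\left(\frac{w^k-v^k}{w-v}\right)=\frac{(1-q)\,k^2}{1-q^k}.
\end{equation}
Finally, the first expression in \eqref{eq:y} gives
$(1-qrw)(1-qrv)=(1-r)(1-qr)(1-ty)$. Therefore, as power series in $r$,
\[
\sum_{m\ge0}y^mt^m=(1-r)(1-qr)\sum_{k\ge1}\frac{w^k-v^k}{w-v}\,(qr)^{k-1}.
\]
Apply $\ell$ to each coefficient and use \eqref{eq:cheb}. This proves
\eqref{eq:sum}, both sides of which lie in $\QQ[[q,r]]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $r(q)$ has no constant term, it may be substituted in \eqref{eq:sum}.
Equation \eqref{eq:r} can be written as
\[
q(1-r)(1-qr)=-(1-q)^2(1+q)\,r .
\]
Hence $t=z$, and the right side of \eqref{eq:sum} is $1-H$. By
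Propositions~\ref{prop:AC} and~\ref{prop:B}, the left side is $1+zW_X$. So
\[
H=-zW_X=-\frac z{1-zG_X}\qquad(X=A,B,C).
\]
This shows that $H=-q+O(q^2)$ and $G_X=1/z+1/H$.
\end{proof}

\section{The counting formula for Class 152}\label{sec:152}
For completeness we also prove the other enumeration in \cite{MMZ}. The saving
here is modest. For one class we keep the first-descent decomposition of
\cite{MMZ} and count the marked paths directly. For the other we replace their
last-zero decomposition by a tree growing on the left, in the manner of
Testart~\cite{Testart}.

\begin{theorem}[\cite{MMZ}]
For $n\ge1$, each of the sets $\{010,100,102,210\}$ and $\{011,201,210\}$ is
avoided by exactly $1+\frac12\sum_{j=1}^{n-1}\binom{2j}{j}$ inversion
sequences of length $n$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the Catalan series and $\tau=z\lambda$. Then
$\lambda=1/(1-\tau)$, $z=\tau(1-\tau)$ and $1-2\tau=\sqrt{1-4z}$. We show that
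both generating functions equal
\begin{equation}\label{eq:152}
\lambda+\frac{\lambda\tau^4}{(1-z)(1-2\tau)}
=1+\frac{z}{2(1-z)}\left(1+\frac1{\sqrt{1-4z}}\right),
\end{equation}
whose coefficients are the stated numbers.

\emph{The first set.} Nondecreasing sequences contribute $\lambda$. Write any
other avoider as $ps$, where $p$ is its longest nondecreasing prefix, and let
$M=\max p$. By $010$, the first entry $a$ of $s$ lies strictly between two
consecutive values $v-g$ and $v$ of $p$. Later entries exceed $a$ (by $100$,
$210$), are at most $v$ (by $102$), and equal $v$ only if $v=M$ (by $010$).
The entries of $s$ below $M$ increase strictly (by $100$, $210$). Conversely,
under these conditions an entry preceded by a larger one occurs only once and
is followed only by larger entries. The larger entries before it are at least
$v$, and those after it are at most $v$. This excludes all four patterns. The
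suffixes for a given gap are thus counted by $(1+z)^{g-1}-1$ if $v<M$, and by
$(1-z)^{1-g}-1$ if $v=M$.

Encode $p$ as the Dyck path in which the entries of $p$ record the numbers of
down-steps before the successive up-steps, and let $z$ mark up-steps. The gap
becomes a factor $ud^gu$. If this run $d^g$ ends at height $h$, the part
before it has generating function $\tau^{h+g}$. The part after it has
generating function $z\lambda^{h+2}$, of which $z/(1-z)$ comes from the case
$v=M$. Summing over $h\ge0$ gives $\tau^{g+1}/(1-2\tau)$ for all gaps of size
$g$, and $\tau^{g+1}/(1-z)$ for those with $v=M$. Summing the geometric series
in $g\ge1$, we find that the nonmonotone avoiders contribute
\[
\left(\frac{\tau}{1-2\tau}-\frac{\tau}{1-z}\right)
\frac{\tau^3}{(1-\tau)(1-\tau^2)}
+\frac{\tau}{1-z}\cdot\frac{\tau^3}{(1-\tau)^2}
=\frac{\lambda\tau^4}{(1-z)(1-2\tau)}.
\]

\emph{The second set.} Avoiding $011$ says that no positive value is repeated.
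Every avoider of length at least two arises from a unique shorter avoider by
adding $1$ to its positive entries, changing at most one zero to $1$, and
prefixing a zero. A $201$ or $210$ is created exactly when the new $1$ and a
remaining zero both follow a larger entry. So the changed zero must lie in the
initial run of zeros, or be the only zero outside that run. Label an avoider
$(k,c)$ if its initial run has $k$ zeros and there are $c$ other zeros. The
root is $(1,0)$. The children of $(k,c)$ are $(k+1,c)$, the labels $(i,c+k-i)$
for $1\le i\le k$, and, when $c=1$, also $(k+1,0)$.

Let $F(x)$ count nonempty avoiders, with $x$ marking $k$, and let $E_0,E_1$ be
its parts with $c=0,1$. The rule gives $[x]E_0=z/(1-z)$ and
\begin{gather*}
(1-x+zx^2)F(x)=zx\bigl(F(1)+(1-x)(1+E_1)\bigr),\\
(1-z-zx)E_0=zx(1+E_1),\qquad
(1-z-zx)E_1=\frac{zE_0}{x}-\frac{z^2}{1-z}.
\end{gather*}
The last two equations yield $E_1=z^3x/\bigl((1-z)(1-zx)(1-2z-zx)\bigr)$, so
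$E_1(\lambda)=\tau^3/\bigl((1-z)(1-2\tau)\bigr)$. Setting $x=\lambda$ in the
first gives $1+F(1)=\lambda+\lambda\tau E_1(\lambda)$, which is
\eqref{eq:152}.
\end{proof}

\section{Conclusion}
The three members of Class~207 are equinumerous because their walk models
satisfy the same system $\ell(p_h)=1$. The Lambert series appears on rewriting
that system in a Chebyshev basis. The inclusion--exclusion step uses signs, so
the argument does not give a direct bijection between $207(3)$ and the other
two classes.

\end{document}
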